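\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Short Proof of Asymptotic Normality in the Partially Linear Model with Many Regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cattaneo, Jansson and Newey showed that the series estimator of the partially linear model is asymptotically normal even if the number of terms is proportional to the sample size. Their argument rests on a martingale central limit theorem for quadratic forms. This paper proves their theorem, with the same assumptions and the same variance formula, without any limit theorem for dependent variables. Given the regressors, the score is a sum of independent terms, and its conditional variance hardly changes when one observation is set to zero. The resulting variance bound takes a few lines and allows for heteroskedasticity of unknown form. It also handles the denominator of the estimator and the degrees of freedom correction.
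\end{abstract}

\textbf{JEL classification}: C13, C14.\medskip

\textbf{Keywords}: partially linear model, many terms, heteroskedasticity, Efron--Stein inequality.

\section{Introduction}

Approximations that let the number of series terms $K$ grow in proportion to the sample size $n$ are useful for regressions with many controls. For the partially linear model, \citet{DN} established asymptotic normality of the series estimator when $K/n\to0$. \citet*{CJNa}, CJN hereafter, removed this restriction and derived the variance formula that then applies. They split the score into a sample average and a degenerate U-statistic, and appeal to Lemma A2 of \citet*{Chao}. That lemma carries most of the difficulty. It comes from a martingale central limit theorem, whose conditions are checked by bounding multiple sums of products of entries of a projection matrix. Other limit theorems for quadratic forms are given by \citet{deJong}, by \citet{Solvsten} and \citet*{KSS}, who build on the version of Stein's method in \citet{Chatterjee}, and for clustered data by \citet*{KMWZ}.

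A second approach conditions on all the regressors, which makes the score a sum of independent terms. This idea is classical \citep[e.g.,][]{Huber}. It was applied to models with many covariates by \citet*{CJNb}, the closest antecedent of this paper, and extended to clusters by \citet{DAdamo}. Their theorems standardize the score by its variance given \emph{all} the regressors, whereas CJN standardize by its variance given the controls only. To recover the theorem of CJN one must show that the two variances are close. When the error variance depends on the regressor of interest, the first variance is not a quadratic form with fixed coefficients, so the usual formulas for the variance of a quadratic form do not apply.

This paper supplies the missing step, and thereby obtains a short and self-contained proof of the theorem of CJN. The step is a single variance bound, Lemma \ref{lem:key}, found by setting one observation to zero and applying the inequality of \citet{ES} and \citet{Steele}. That inequality is a familiar tool in high-dimensional statistics; see, for example, \citet{EK} and \citet{Steinberger}. We have not found this use of it in earlier work. The case of unit weights in Lemma \ref{lem:key} is needed anyway for the denominator of the estimator, so heteroskedasticity costs no additional lemma. The proof has no Hoeffding decomposition, no central limit theorem for martingales or quadratic forms, and no Stein equation. It uses no lemma from the papers above, and it includes a proof of the Efron--Stein inequality.

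Section \ref{sec:structure} states the variance bound and identifies three statistics that it covers. Section \ref{sec:many} gives the assumptions and the theorems, and Section \ref{sec:conclusion} discusses the scope of the method. All proofs are in the appendix.

\section{A Weighted Sum of Squares}\label{sec:structure}

Consider the model
\[
y_i=x_i'\beta_0+g(z_i)+\varepsilon_i,\qquad \E[\varepsilon_i|x_i,z_i]=0,\qquad i=1,\ldots,n,
\]
with independent and identically distributed observations and with $x_i\in\mathbb{R}^d$ for a fixed $d$. Put
\[
h(z_i)=\E[x_i|z_i],\qquad v_i=x_i-h(z_i),\qquad \sigma_i^2=\E[\varepsilon_i^2|x_i,z_i],
\]
and let $p_K(z)$ be a vector of $K=K_n$ approximating functions. Stack $y_i$, $g(z_i)$, $\varepsilon_i$ into the vectors $Y$, $G$, $\varepsilon$, and stack the rows $x_i'$, $z_i'$, $h(z_i)'$, $v_i'$, $p_K(z_i)'$ into the matrices $X$, $Z$, $H$, $V$, $P_K$. With $M=I_n-P_K(P_K'P_K)^{-1}P_K'$, the series estimator is $\hat\beta=(X'MX)^{-1}X'MY$. Substituting for $Y$ and using $X=H+V$ gives
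\begin{equation}\label{eq:expand}
\sqrt n(\hat\beta-\beta_0)=\hat\Gamma_n^{-1}(T_n+B_n+R_n),
\end{equation}
where
\[
\hat\Gamma_n=\frac{X'MX}{n},\qquad T_n=\frac{V'M\varepsilon}{\sqrt n},\qquad B_n=\frac{H'MG}{\sqrt n},\qquad R_n=\frac{V'MG+H'M\varepsilon}{\sqrt n}.
\]

The terms $B_n$ and $R_n$ are approximation errors. Everything else is governed by sums of the form $\sum_i b_iw_i^2$, where $w$ is a vector of projection residuals. In the following lemma the weight $b_i$ may depend on $u_i$ in any way.

\begin{lemma}\label{lem:key}
Let $(u_i,b_i)$, $i=1,\ldots,n$, be independent pairs of scalar random variables with $\E[u_i]=0$, $\E[u_i^4]\le A$ and $0\le b_i\le A$. Let $M$ be a nonrandom symmetric idempotent matrix and put $w=Mu$, where $u=(u_1,\ldots,u_n)'$. Then, for a constant $C$ that depends only on $A$,
\[
\max_{1\le i\le n}\E[w_i^4]\le C,\qquad \V\Big[\sum_{1\le i\le n}b_iw_i^2\Big]\le Cn^{3/2}.
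\]
\end{lemma}

Thus $n^{-1}\sum_ib_iw_i^2$ concentrates around its mean, whatever the rank of $M$. We apply the lemma three times, always conditional on $Z$. Below, $a\in\mathbb{R}^d$ is bounded and may depend on $Z$. The necessary moment conditions are imposed in Section \ref{sec:many}.

\subsection*{Example 1: The Denominator}

Take $u_i=a'v_i$ and $b_i=1$, so that $w=MVa$ and $\sum_iw_i^2=a'V'MVa$. Then
\begin{equation}\label{eq:Gamma}
\E\Big[\frac1n\sum_{1\le i\le n}w_i^2\Big|Z\Big]=a'\Gamma_na,\qquad \Gamma_n=\frac1n\sum_{1\le i\le n}M_{ii}\E[v_iv_i'|z_i].
\end{equation}

\subsection*{Example 2: The Conditional Variance of the Score}

Keep $w=MVa$ and take $b_i=\sigma_i^2$. Given $(X,Z)$, the weights in $a'T_n=\sum_iw_i\varepsilon_i/\sqrt n$ are fixed and the $\varepsilon_i$ are independent with mean zero. Hence the conditional variance of $a'T_n$ is
\[
Q_n=\frac1n\sum_{1\le i\le n}\sigma_i^2w_i^2,
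\]
and iterated expectations give
\begin{equation}\label{eq:Sigma}
\E[Q_n|Z]=a'\Sigma_na,\qquad \Sigma_n=\V[T_n|Z]=\frac1n\sum_{1\le i,j\le n}M_{ij}^2\,\E[v_iv_i'\varepsilon_j^2|z_i,z_j].
\end{equation}
The last expression, which is the formula of CJN, holds because $\E[v_iv_k'\sigma_j^2|Z]=0$ for $i\ne k$. Indeed, one of $i$ and $k$ differs from $j$, and the corresponding factor is conditionally centered and independent of the others.

\subsection*{Example 3: The Residual Sum of Squares}

Take $u_i=\varepsilon_i$ and $b_i=1$, so that $\sum_iw_i^2=\varepsilon'M\varepsilon$. If $\sigma_i^2=\sigma_\varepsilon^2$ is constant, the mean of this sum given $Z$ is $\sigma_\varepsilon^2\operatorname{tr}(M)=\sigma_\varepsilon^2(n-K)$.

\section{Many Terms Asymptotics}\label{sec:many}

The conditions are those of CJN. Here $\|\cdot\|$ is the Euclidean norm, or the Frobenius norm for matrices, and limits are taken as $n\to\infty$.

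\begin{description}
\item[Assumption PLM] For some constants $c,C,\alpha_g,\alpha_h\in(0,\infty)$, the following hold almost surely.
\item (a) The observations $(y_i,x_i',z_i')'$ are independent and identically distributed.
\item (b) $\E[\varepsilon_i^4|x_i,z_i]\le C$ and $\E[\|v_i\|^4|z_i]\le C$.
\item (c) $\sigma_i^2\ge c$ and $\lambda_{\min}(\E[v_iv_i'|z_i])\ge c$.
\item (d) $P_K$ has rank $K$, and $M_{ii}\ge c$ for all $i$.
\item (e) For each $K$ there are nonrandom $\eta_g\in\mathbb{R}^K$ and $\eta_h\in\mathbb{R}^{K\times d}$ with
\[
\E[|g(z_i)-\eta_g'p_K(z_i)|^2]\le CK^{-2\alpha_g},\qquad \E[\|h(z_i)-\eta_h'p_K(z_i)\|^2]\le CK^{-2\alpha_h}.
\]
\end{description}

The lower bound on $M_{ii}$ will be used only through its consequence $\operatorname{tr}(M)=n-K\ge cn$. As in \citet*{CJNb}, individual leverages therefore need not be restricted.

\subsection{Asymptotic Distribution}

We first deal with the terms in (\ref{eq:expand}) other than $T_n$. The next lemma combines Lemmas 1 and 2 of CJN. Its proof bounds the approximation errors as they do, and uses Example 1 where they use Lemma A1 of \citet{Chao}.

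\begin{lemma}\label{lem:rest}
Under Assumption PLM and $K\to\infty$,
\[
\hat\Gamma_n=\Gamma_n+o_p(1),\qquad B_n=O_p(\sqrt nK^{-\alpha_g-\alpha_h}),\qquad R_n=o_p(1).
\]
\end{lemma}

Given $(X,Z)$, Lyapunov's argument shows that $a'T_n$ is approximately $\mathcal N(0,Q_n)$. By Example 2, $Q_n$ is close to $a'\Sigma_na$. These two facts give the main theorem of CJN.

\begin{theorem}\label{thm:main}
Let Assumption PLM hold, let $K^{2(\alpha_g+\alpha_h)}/n\to\infty$, and define $\Omega_n=\Gamma_n^{-1}\Sigma_n\Gamma_n^{-1}$. Then
\[
\Omega_n^{-1/2}\sqrt n(\hat\beta-\beta_0)\to_d\mathcal N(0,I_d).
\]
When $\sigma_i^2=\sigma_\varepsilon^2$ is constant, $\Omega_n=\sigma_\varepsilon^2\Gamma_n^{-1}$.
\end{theorem}

None of $K/n$, $\Gamma_n$ and $\Sigma_n$ is required to converge. The terms with $i\ne j$ in (\ref{eq:Sigma}) are the contribution of the degenerate U-statistic in CJN. Here they arise simply as part of the mean of $Q_n$ and need no separate treatment.

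\subsection{Asymptotic Variance Estimation under Homoskedasticity}

Example 3 yields the second theorem of CJN as well. Let $\hat\varepsilon=M(Y-X\hat\beta)$ and $s^2=\|\hat\varepsilon\|^2/(n-d-K)$.

\begin{theorem}\label{thm:var}
Under the conditions of Theorem \ref{thm:main}, with $\sigma_i^2=\sigma_\varepsilon^2$ constant, $s^2\to_p\sigma_\varepsilon^2$ and $s^2\hat\Gamma_n-\Sigma_n\to_p0$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

Many terms asymptotics for the partially linear model follows from the classical argument for independent summands and one bound on the variance of a weighted sum of squared residuals. The simplification relies on the exogeneity condition $\E[\varepsilon_i|x_i,z_i]=0$, which allows us to condition on $X$. It does not extend as it stands to the many instruments and small bandwidth examples that CJN also discuss, where there is no such condition.

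\section{Appendix: Proofs}

The letter $C$ stands for finite nonrandom constants that do not depend on $n$ and may differ between occurrences. Lemma \ref{lem:key} is applied to the conditional distribution given $Z$, under which $M$ is fixed and the pairs $(x_i,\varepsilon_i)$ are independent. Its hypotheses then hold in all three examples by Assumption PLM(b), with a nonrandom $A$.\bigskip

\textbf{Proof of Lemma \ref{lem:key}}. Because $\sum_jM_{ij}^2=M_{ii}\le1$ and the $u_j$ are independent and centered,
\[
\E[w_i^4]\le\sum_jM_{ij}^4\E[u_j^4]+3\Big(\sum_jM_{ij}^2\E[u_j^2]\Big)^2\le4A.
\]

Let $D=\operatorname{diag}(b_1,\ldots,b_n)$ and $F=w'Dw$, and let $F_k$ be the value of $F$ when $(u_k,b_k)$ is replaced by $(0,0)$. The Efron--Stein inequality states that
\begin{equation}\label{eq:ES}
\V[F]\le\sum_k\E[(F-F_k)^2].
\end{equation}
To prove it, let $\E_k$ denote expectation given the first $k$ pairs, with $\E_0=\E$. The operators $\E_k-\E_{k-1}$ are mutually orthogonal projections in $L^2$, and they map $F$ to terms that sum to $F-\E[F]$. Since $F_k$ does not involve the $k$th pair, $(\E_k-\E_{k-1})F=(\E_k-\E_{k-1})(F-F_k)$. Taking squared norms and summing gives (\ref{eq:ES}).

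Let $m_k$ be the $k$th column of $M$. Setting $u_k=0$ changes $w$ to $w-u_km_k$, and setting $b_k=0$ removes the $k$th summand. Hence
\[
F-F_k=2u_k\,m_k'Dw-u_k^2\,m_k'Dm_k+b_k(w_k-M_{kk}u_k)^2.
\]
Since $\|m_k\|\le1$, the last two terms are at most $C(u_k^2+w_k^2)$ in absolute value, so their second moments are at most $C$. For the first term, $\sum_k(m_k'Dw)^2=\|MDMu\|^2\le A^2\|u\|^2$. Together with $\max_ku_k^2\le(\sum_ku_k^4)^{1/2}$ and $\|u\|^2\le(n\sum_ku_k^4)^{1/2}$, this gives
\[
\sum_ku_k^2(m_k'Dw)^2\le A^2\|u\|^2\max_ku_k^2\le A^2\sqrt n\sum_ku_k^4.
\]
The expectation of the right side is at most $A^3n^{3/2}$. By (\ref{eq:ES}), $\V[F]\le Cn^{3/2}$.\qquad$\blacksquare$\bigskip

\textbf{Proof of Lemma \ref{lem:rest}}. As $M$ is a projection and $MP_K=0$, we have $\|MG\|\le\|G-P_K\eta_g\|$ and $\|MH\|\le\|H-P_K\eta_h\|$. By Assumption PLM(e),
\begin{equation}\label{eq:approx}
\E[\|MG\|^2]\le CnK^{-2\alpha_g},\qquad \E[\|MH\|^2]\le CnK^{-2\alpha_h}.
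\end{equation}
The claim for $B_n$ follows from $\|B_n\|\le\|MH\|\|MG\|/\sqrt n$. Given $Z$, both $V'MG$ and $H'M\varepsilon$ are sums of independent centered terms, so $\E[\|R_n\|^2|Z]\le C(\|MG\|^2+\|MH\|^2)/n$ and $R_n=o_p(1)$. Next, since $\E[\|V\|^2]\le Cn$,
\[
\|\hat\Gamma_n-V'MV/n\|\le(\|MH\|^2+2\|MH\|\|V\|)/n=o_p(1).
\]
Finally, Lemma \ref{lem:key} and (\ref{eq:Gamma}) give $a'(V'MV/n-\Gamma_n)a=o_p(1)$ for every fixed $a$. The matrix in parentheses is symmetric, so it is $o_p(1)$ by polarization.\qquad$\blacksquare$\bigskip

\textbf{Proof of Theorem \ref{thm:main}}. Assumption PLM(b)--(d) gives $c^2I_d\le\Gamma_n\le CI_d$ and $c\le\sigma_i^2\le C$. Comparing (\ref{eq:Gamma}) with (\ref{eq:Sigma}) shows that $c\Gamma_n\le\Sigma_n\le C\Gamma_n$, and that $\Sigma_n=\sigma_\varepsilon^2\Gamma_n$ when $\sigma_i^2=\sigma_\varepsilon^2$. This proves the last assertion. It also shows that $\Gamma_n^{-1}$ and $\Omega_n^{-1/2}$ are bounded and that $\E[\|T_n\|^2]=\E[\operatorname{tr}(\Sigma_n)]\le C$. The rate condition forces $K\to\infty$, so by (\ref{eq:expand}) and Lemma \ref{lem:rest}, $\hat\Gamma_n$ is invertible with probability approaching one and
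\begin{equation}\label{eq:reduce}
\Omega_n^{-1/2}\sqrt n(\hat\beta-\beta_0)=\Omega_n^{-1/2}\Gamma_n^{-1}T_n+o_p(1).
\end{equation}

Fix $t\in\mathbb{R}^d$, allow $C$ to depend on $t$, and take $a=\Gamma_n^{-1}\Omega_n^{-1/2}t$ in Example 2. This vector is a bounded function of $Z$, and $\E[Q_n|Z]=a'\Sigma_na=\|t\|^2$. Lemma \ref{lem:key} therefore gives
\begin{equation}\label{eq:conc}
\E[|w_j|^3]\le C,\qquad \E\big[\big|Q_n-\|t\|^2\big|\big]\le Cn^{-1/4}.
\end{equation}
The law of $\varepsilon_j$ given $(X,Z)$ and the law $\mathcal N(0,\sigma_j^2)$ have the same first two moments, and both have third absolute moment at most $C$. By Taylor's theorem,
\[
\big|\E[e^{\ii\tau\varepsilon_j}|X,Z]-e^{-\tau^2\sigma_j^2/2}\big|\le C|\tau|^3\qquad\text{for all real }\tau.
\]
Put $\tau=w_j/\sqrt n$ and use the conditional independence of the $\varepsilon_j$. Since $|\prod_j\xi_j-\prod_j\zeta_j|\le\sum_j|\xi_j-\zeta_j|$ for complex numbers of modulus at most one,
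\[
\big|\E[e^{\ii a'T_n}|X,Z]-e^{-Q_n/2}\big|\le Cn^{-3/2}\sum_j|w_j|^3.
\]
The function $q\mapsto e^{-q/2}$ is Lipschitz on $[0,\infty)$, so taking expectations and using (\ref{eq:conc}),
\[
\big|\E[\exp(\ii t'\Omega_n^{-1/2}\Gamma_n^{-1}T_n)]-e^{-\|t\|^2/2}\big|\le Cn^{-1/2}+Cn^{-1/4}\to0.
\]
L\'evy's continuity theorem and (\ref{eq:reduce}) complete the proof.\qquad$\blacksquare$\bigskip

\textbf{Proof of Theorem \ref{thm:var}}. Write $\hat\varepsilon=M\varepsilon+MG-MX(\hat\beta-\beta_0)$. By Lemma \ref{lem:key} and Example 3, $\|M\varepsilon\|^2=\sigma_\varepsilon^2(n-K)+o_p(n)$. By (\ref{eq:approx}), $\|MG\|^2=o_p(n)$. By Lemma \ref{lem:rest} and Theorem \ref{thm:main},
\[
\|MX(\hat\beta-\beta_0)\|^2=n(\hat\beta-\beta_0)'\hat\Gamma_n(\hat\beta-\beta_0)=O_p(1).
\]
Hence $\|\hat\varepsilon\|^2=\sigma_\varepsilon^2(n-K)+o_p(n)$, and $s^2\to_p\sigma_\varepsilon^2$ because $n-K\ge cn$. The second claim follows from Lemma \ref{lem:rest}, since $\Sigma_n=\sigma_\varepsilon^2\Gamma_n$ and $\Gamma_n$ is bounded.\qquad$\blacksquare$

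\end{document}
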